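\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[british]{babel}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\win}{\sqrt{r\min\{q,r\}}}

\begin{document}

\title{Sharp defect versions of the Alon--Frankl--Lov\'asz theorem:\\ the Erd\H{o}s matching problem with many colours}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How many edges can a $q$-edge-coloured $r$-uniform hypergraph on $n$ vertices have if it contains no monochromatic matching of size $s+1$? For $q=1$ this is the Erd\H{o}s matching problem, and the Alon--Frankl--Lov\'asz theorem says that the hypergraph cannot be complete once $n\ge (r+q-1)s+r$. We determine the maximum exactly, together with the extremal hypergraph, for large $s$ and all $n\ge (r+q+C\win)s$, where $C$ is an absolute constant. The order of the last term is best possible. This follows from a reduction of the multicolour problem to the one-colour problem which is valid for every $s$. We also determine the extremal density when $n/s$ is just above $r+q-1$, where a different construction is optimal. In both ranges we obtain the best possible form of the defect and transference theorems of Gishboliner, Glock, Michaeli and Sgueglia. A main tool is a version of Harris's inequality for random sets of fixed size.
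\end{abstract}

\section{Introduction}\label{sec:intro}

Many results in Ramsey theory survive when the complete host hypergraph is replaced by a dense one. Such \emph{defect} theorems are what the regularity method needs in order to transfer a result to random hypergraphs. Once a defect theorem is known, one would like to know exactly how many edges may be missing. This turns a Ramsey problem into a Tur\'an problem.

Here we study this question for matchings in $r$-uniform hypergraphs ($r$-graphs). The Ramsey problem was solved by Cockayne and Lorimer~\cite{CL} for graphs, and by Lov\'asz~\cite{Lov} for matchings of size two, where it is Kneser's conjecture. The general case was conjectured by Erd\H{o}s~\cite{E73}.

\begin{theorem}[Alon, Frankl and Lov\'asz~\cite{AFL}]\label{thm:afl}
If $n\ge (r+q-1)s+r$, then every $q$-colouring of the edges of the complete $n$-vertex $r$-graph has a monochromatic matching of size $s+1$.
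\end{theorem}

Let $f(n,r,q,s)$ be the least number of non-edges in an $n$-vertex $r$-graph which has a $q$-edge-colouring with no monochromatic matching of size $s+1$. Thus Theorem~\ref{thm:afl} states that $f>0$. Throughout we write $M:=r+q-1$, and for $0<\mu<1$ we put
\[
 \eps_{r,q}(\mu):=\liminf_{n\to\infty} f\big(n,r,q,\lfloor(1-\mu)n/M\rfloor\big)\Big/\binom nr .
\]
The defect theorem of Gishboliner, Glock, Michaeli and Sgueglia~\cite{GGMS} states that $\eps_{r,q}(\mu)>0$ for every $\mu>0$, and they used it to transfer Theorem~\ref{thm:afl} to sparse random hypergraphs. Since then, Liu, Turevskii, Wang and Yan~\cite{LTWY} have proved an exact version for hosts of almost full minimum degree, Kan, Lu and Yuan~\cite{KLY} have proved stability, and Keevash and Michaeli~\cite{KM2} have given a further robust version.

There are two natural upper bounds for $f$. In the \emph{star construction} we fix $q$ disjoint $s$-sets and use colour $i$ for edges meeting the $i$th set. This gives $f\le\binom{n-qs}{r}$. In a \emph{block construction} we fix positive integers $x_1,\dots,x_q$ and disjoint sets $V_i$ of size $x_i(s+1)-1$, and use colour $i$ for edges with at least $x_i$ vertices in $V_i$. The case $\sum x_i=M$ appears in~\cite[Section~4]{GGMS}.

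Three special cases have received most of the attention. The case $q=1$ is the subject of the Erd\H{o}s matching conjecture~\cite{E65}. Frankl~\cite{F13} showed that the star construction is optimal for $n\ge(2s+1)r-s$. For $s\ge s_0(r)$, Cao, Liu and Zhang~\cite{CLZ} showed this for $n\ge (r+1)s$, and Chi, Sun and Wang~\cite{CSW} then proved the conjecture for such $s$. The case $r=2$ is solved; see Omidi and Raeisi~\cite{OR} and Keevash and Michaeli~\cite{KM1}. The case $s=1$ is the problem of Erd\H{o}s~\cite{E73} on unions of intersecting families, studied by Frankl and F\"uredi~\cite{FF} and by Ellis and Lifshitz~\cite{EL}.

In general one can ignore the colours and apply the one-colour results with $qs$ in place of $s$. This requires $n/s$ to be about $rq$, whereas the problem begins at $n/s=r+q-1$. Our main result closes most of this gap.

\begin{theorem}[Exact defect version of the AFL Theorem]\label{thm:main}
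There is an absolute constant $C$ such that the following holds for all $r,q\ge2$ and $s\ge s_0(r)$. If
\[
 n\ge\big(r+q+C\win\big)s,
\]
then $f(n,r,q,s)=\binom{n-qs}{r}$. The only extremal $r$-graph consists of all $r$-sets meeting a fixed set of $qs$ vertices.
\end{theorem}

In particular, after increasing $C$,
\begin{equation}\label{eq:eps}
 \eps_{r,q}(\mu)=\Big(1-\frac{(1-\mu)q}{M}\Big)^r\qquad\text{for }\quad \frac{C\win}{M}<\mu<1 .
\end{equation}
The lower bound on $\mu$ tends to $0$ both when $q/r\to0$ and when $q/r\to\infty$.

Theorem~\ref{thm:main} comes from a result which holds for all matching sizes, and allows a different size in each colour. It says that the multicolour problem is no harder than the one-colour problem in a slightly higher uniformity. Call a triple $(m,\ell,s)$ \emph{good} if $m\ge(s+1)\ell$ and every $m$-vertex $\ell$-graph with matching number $\nu\le s$ has at least $\binom{m-s}{\ell}$ non-edges.

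\begin{theorem}[Reduction to one colour]\label{thm:red}
There is an absolute constant $C$ such that the following holds. Let $r,q\ge2$, let $s_1,\dots,s_q\ge1$ and $S:=\sum s_i$. Suppose that $\ell\ge r+C\win$ and that $(m,\ell,s_i)$ is good for each $i$. If $F_1,\dots,F_q$ are $r$-graphs on the same $m+S$ vertices with $\nu(F_i)\le s_i$, then $F_1\cup\dots\cup F_q$ has at least $\binom mr$ non-edges. Equality holds only if the union consists of all $r$-sets meeting a fixed $S$-set.
\end{theorem}

To deduce Theorem~\ref{thm:main}, take the least admissible $\ell$, which is $O(r)$. By~\cite[Theorem~1.2]{CLZ}, the triple $(m,\ell,s)$ is good when $s$ is large in terms of $\ell$ and $m\ge(\ell+1)s$. Frankl's theorem gives the same conclusion for \emph{every} $s$ when $n\ge qs+(2s+1)\ell$. For $s=1$ one can instead use the Erd\H{o}s--Ko--Rado theorem, which gives an error term of the order predicted in~\cite{EL}.

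The term $\win$ has the right order for every $s$ and every $q\ge2$. This is in contrast with the case of one colour, where $n\ge(r+1)s$ suffices for large $s$.

\begin{prop}\label{prop:sharp}
There are absolute constants $c,r_0>0$ such that for all $r\ge r_0$, $q\ge2$ and $s\ge1$, we have $f(n,r,q,s)<\binom{n-qs}{r}$ for some $n\ge qs+(s+1)(r+c\win)$.
\end{prop}

We next turn to the other end of the range, where $\mu$ is small. Given positive integers $x=(x_1,\dots,x_q)$ with sum $M$, draw $r$ independent symbols, each equal to $0$ with probability $\mu$ and to $i\in[q]$ with probability $(1-\mu)x_i/M$. Let $\beta_x(\mu)$ be the probability that every $i\in[q]$ is drawn fewer than $x_i$ times. This is the limiting density of non-edges in the block construction.

\begin{theorem}[Small defects]\label{thm:small}
For all $r,q\ge2$ there is $\mu_0>0$ such that $\eps_{r,q}(\mu)=\beta_x(\mu)$ for $0<\mu<\mu_0$, where $x_1,\dots,x_q$ sum to $M$ and are as equal as possible. In particular,
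\[
 \eps_{r,q}(\mu)=c_x\mu+O_{r,q}(\mu^2),\qquad\text{where}\quad c_x:=\frac{r!}{M^{r-1}}\prod_{i=1}^q\frac{x_i^{x_i}}{x_i!}.
\]
\end{theorem}

As in~\cite{GGMS}, these results pass to the binomial random $r$-graph $\mathbb G^{(r)}(n,p)$. They give the proportion of edges that an adversary may delete before colouring.

\begin{theorem}[Sharp transference version]\label{thm:random}
Let $r,q\ge2$, let $\mu$ be as in~\eqref{eq:eps} or as in Theorem~\ref{thm:small}, and let $\zeta>0$. There is $C'$ such that, for $p\ge C'n^{1-r}$, w.h.p.\ $G\sim\mathbb G^{(r)}(n,p)$ has the following property. If at most $(\eps_{r,q}(\mu)-\zeta)e(G)$ edges are deleted and the others are $q$-coloured, then there is a monochromatic matching of size at least $(1-\mu)n/M$. The constant $\eps_{r,q}(\mu)$ cannot be increased.
\end{theorem}

The starting point for Theorem~\ref{thm:red} is an idea of Kleitman~\cite{Kl}: under a product measure, the events of avoiding the different colours are positively correlated. Ellis and Lifshitz~\cite{EL} combined this with the isoperimetric method of~\cite{EKL} in the case $s=1$, and we also follow how probabilities change with the density. There are two main difficulties. First, passing between product measures and sets of fixed size creates additive errors, which an exact result cannot afford. Second, when $s$ is large, a colour class may resemble the star construction at some vertices and be quite different at others. Our argument keeps every error proportional to the distance from the star construction, and so needs no stability theorem.

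\bigskip\noindent\textbf{Organisation.}
Theorem~\ref{thm:red} is proved in Section~\ref{sec:few} for $q\le r$ and in Section~\ref{sec:many} for $q>r$. Proposition~\ref{prop:sharp} and Theorems~\ref{thm:small} and~\ref{thm:random} are proved in Section~\ref{sec:rest}. Section~\ref{sec:remarks} contains open problems.

\bigskip\noindent\textbf{Notation.}
A set is \emph{independent} in $F$ if it contains no edge of $F$. If $\nu(F)\le s$, then among pairwise disjoint sets at most $s$ fail to be independent. Given $F_1,\dots,F_q$, we write $\cU$ for the down-set of all sets which are independent in every $F_i$, and $\cU_j$ for its members of size $j$. Thus $\cU_r$ is the set of non-edges of the union. A \emph{$\rho$-random} set contains each element independently with probability $\rho$. We write $X+v$ and $X-v$ for adding and removing an element. Monotonicity is meant in the weak sense, and logarithms are natural. We write $a\ll b$ if $a$ is sufficiently small in terms of $b$.

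\section{Proof of the reduction theorem for few colours}\label{sec:few}

We first describe the strategy. For each colour we select $s_i$ vertices which play the role of the centres of its stars. We put them into a set $Z$ of size $S$, and let $Y$ consist of the other $m$ vertices. We then consider the union of a $p_0$-random subset of $Z$ and a subset of $Y$ of \emph{fixed} size. In the star construction this set avoids colour $i$ with probability exactly $(1-p_0)^{s_i}$. Lemma~\ref{lem:one} shows that this is a lower bound in general, and Lemma~\ref{lem:harris} allows us to multiply these bounds. The result is $|\cU_k|\ge\binom mk$ for some $k>r$, and we finish by taking shadows.

We use two classical tools. Harris's inequality~\cite{Ha} states that $\EE\prod f_i\ge\prod\EE f_i$ for non-negative decreasing functions of a set whose elements are chosen independently. Lov\'asz's form of the Kruskal--Katona theorem (see~\cite{Ke}) states that if a family of $k$-sets has size $\binom yk$ with $y\ge k$ real, and $1\le j<k$, then at least $\binom yj$ sets of size $j$ lie in its members. Equality holds only if the family consists of all $k$-subsets of a $y$-set. We also use the well-known analogue for product measures (see~\cite{EKL,EL}): if $\cD$ is a down-set and $R_\rho$ is $\rho$-random, then
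\begin{equation}\label{eq:kk}
 \PP[R_\rho\in\cD]\ge\PP[R_{\rho'}\in\cD]^{\log(1-\rho)/\log(1-\rho')}\qquad(0<\rho\le\rho'<1).
\end{equation}
The two statements can be combined.

\begin{lemma}\label{lem:kk}
Let $\cD$ be a down-set on a disjoint union $Y\cup Z'$ with $|Y|=m$. Let $a(j,\rho)$ be the probability that $\cD$ contains the union of a uniform $j$-subset of $Y$ and an independent $\rho$-random subset of $Z'$. Put $H_j:=\sum_{u=0}^{j-1}1/(m-u)$. If $1\le j\le j'\le m$ and $0<\rho\le\rho'<1$, then
\[
 a(j,\rho)\ge a(j',\rho')^\alpha,\qquad\text{where}\quad\alpha:=\max\Big\{\frac{H_j}{H_{j'}},\frac{\log(1-\rho)}{\log(1-\rho')}\Big\}.
\]
\end{lemma}

\begin{proof}
Suppose first that $Z'=\emptyset$. We may assume that $\cD$ has $\binom{m-\sigma}{j'}$ members of size $j'$, where $0\le\sigma\le m-j'$. Put $\phi_u:=-\log(1-\sigma/(m-u))$. Then $-\log a(j',\rho')=\sum_{u<j'}\phi_u$, and Kruskal--Katona gives $-\log a(j,\rho)\le\sum_{u<j}\phi_u$. The assertion follows since $(m-u)\phi_u$ increases with $u$.

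In general, for $y\subseteq Y$ let $g(y)$ be the probability that $y$ together with a $\rho$-random subset of $Z'$ lies in $\cD$. Let $y_j$ be a uniform $j$-subset of $Y$. By~\eqref{eq:kk}, Minkowski's inequality and the first case,
\[
 a(j',\rho')^\alpha\le\big(\EE\, g(y_{j'})^{1/\alpha}\big)^\alpha\le\int_0^1\PP[g(y_{j'})>u]^\alpha\,du\le\int_0^1\PP[g(y_j)>u]\,du=a(j,\rho).\qedhere
\]
\end{proof}

Harris's inequality fails for sets of fixed size, and the next lemma is our substitute. Note that its error term vanishes when $f_2,\dots,f_q$ are constant, and does not involve $f_1$.

\begin{lemma}\label{lem:harris}
Let $w$ be a multiple of $4$ with $20\sqrt{qk}\le w\le k$, and let $|Y|\ge k+2w$. Let $f_1,\dots,f_q\colon2^Y\to[0,1]$ be decreasing, let $X_j$ be a uniform $j$-subset of $Y$, and put $a_i(j):=\EE f_i(X_j)$. Then
\[
 \EE\prod_{i=1}^qf_i(X_k)\ge a_1(k+w)\prod_{i=2}^qa_i(k+2w)-e^{-2q}\sum_{i=2}^q\big(a_i(k+w)-a_i(k+2w)\big).
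\]
\end{lemma}

\begin{proof}
Denote the last sum by $\omega$. Order $Y$ uniformly at random, let $X_j$ consist of the first $j$ elements, and let $\cG_h$ be the $\sigma$-field generated by the first $h$ elements. Put $L:=w/2$, $o_1:=0$ and $o_i:=w$ for $i\ge2$. For $0\le h\le k$ and $k-1\le j\le k+L$ define
\[
 A_i(h,j):=\frac1L\sum_{u=1}^L\EE\big[f_i(X_{j+o_i+u})\mid\cG_h\big].
\]
For $j\ge k$ put $\Delta_i(h,j):=A_i(h,j-1)-A_i(h,j)$. By telescoping,
\begin{equation}\label{eq:delta}
 0\le\Delta_i(h,j)\le1/L\quad\text{for all }i,\qquad\EE\Delta_i(h,j)\le\omega/L\quad\text{for }i\ge2.
\end{equation}
For $h<k$ and $j\ge k$ we also have, surely,
\begin{equation}\label{eq:step}
 A_i(h+1,j)\le A_i(h,j-1).
\end{equation}
Indeed, let $v$ be the $(h+1)$st element, and take a fresh uniform $t$-subset of $Y\sm X_h$. Add $v$ if it is absent, and otherwise add a uniform new element. The result is uniform among the $(t+1)$-subsets of $Y\sm X_h$ containing $v$, so~\eqref{eq:step} follows from monotonicity.

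We reveal the elements at the arrival times of an independent Poisson process $(P_t)$ of rate $1$, and stop at the time $\sigma$ of the $k$th arrival. Put $\theta:=k+L/2$, and let $\langle j\rangle$ be the point of $[k,k+L]$ nearest to $j$. With $Q$ a Poisson variable of mean $\max\{\theta-t,0\}$, define
\[
 N_i(t,h):=\EE_Q\,A_i(h,\langle h+Q\rangle),\qquad b(t,h):=\PP\big[h+Q\notin[k,k+L)\big].
\]
Then $N_i(0,0)\ge a_i(k+w+o_i)$ and $0\le N_i(\sigma,k)\le f_i(X_k)$. So it suffices to show that the expectation of $\prod_iN_i(t,P_t)$ decreases by at most $e^{-2q}\omega$ between times $0$ and $\sigma$.

Fix $t\ne\theta$ and $h<k$. Put $\xi_i:=N_i(t,h)-N_i(t,h+1)$ and
\[
 g_i:=\EE_Q\,\Delta_i(h,\langle h+Q+1\rangle),\qquad e_i:=\EE_Q\big[\Delta_i(h,\langle h+Q+1\rangle)\,\mathbf 1_{h+Q\notin[k,k+L)}\big].
\]
Note that $\langle j+1\rangle-\langle j\rangle$ is $1$ for $j\in[k,k+L)$ and $0$ otherwise. Hence~\eqref{eq:step} gives $\xi_i\ge-e_i$, and
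\[
 \partial_tN_i(t,h)=\EE[\xi_i\mid\cG_h]=g_i-e_i .
\]
In particular, the positive part of $\xi_i$ satisfies $\EE[\xi_i^+\mid\cG_h]\le g_i$. Writing $N_i=N_i(t,h)$, the drift of the product in this state is the conditional expectation of
\[
 \prod_i(N_i-\xi_i)-\prod_iN_i+\sum_j\xi_j\prod_{l\ne j}N_l=\sum_{i<j}\xi_i\xi_j\prod_{l<i}(N_l-\xi_l)\prod_{l>i,\ l\ne j}N_l .
\]
Both products on the right lie in $[0,1]$, and $\xi_i\xi_j\ge-e_i\xi_j^+-e_j\xi_i^+$. So the drift is at least $-\sum_{i\ne j}e_ig_j$. In each term at least one index differs from $1$. Thus~\eqref{eq:delta} gives $\EE[e_ig_j]\le b(t,h)\omega/L^2$, where the expectation is over the ordering.

As the ordering is independent of $(P_t)$, the total expected decrease is at most
\[
 \frac{q^2\omega}{L^2}\,\EE\int_0^\sigma b(t,P_t)\,dt\le\frac{q^2\omega}{L^2}\,(\theta+k)\,b(0,0).
\]
Here we used that $\EE b(t,P_t)=b(0,0)$ for $t\le\theta$, and that $\EE(\sigma-\theta)^+\le k\,\PP[P_\theta<k]$. Finally, $(\theta+k)/L^2\le9k/w^2\le1/q$, and Chernoff's bound gives $b(0,0)\le2e^{-w^2/(60k)}\le2e^{-6q}$. Since $2qe^{-6q}\le e^{-2q}$, we are done.
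\end{proof}

For the rest of this section we work in the setting of Theorem~\ref{thm:red} with $q\le r$, and denote the vertex set by $V$. Choose absolute constants with $1/C\ll1/K\ll1$, where $K$ is an integer, and put
\[
 w:=4\big\lceil K\sqrt{q\ell}\,\big\rceil,\qquad d:=Kw,\qquad k:=\ell-d,\qquad p_0:=\frac{k-w}{m},\qquad x_0:=\frac{p_0}{1-p_0}.
\]
In this section $o(1)$ denotes a quantity which can be made arbitrarily small by the choice of $K$ and $C$, uniformly in all other parameters. Since $\ell\ge Cq$, each of $w/d$, $d/\ell$, $q/w$ and $\ell/w^2$ is $o(1)$. We have $k>r$: this is clear if $\ell\ge2r$, and otherwise $\ell-r\ge C\sqrt{q\ell/2}>d$. Also $S\le qm/\ell$, since $m\ge(s_i+1)\ell$ for all $i$.

\begin{lemma}\label{lem:one}
Let $F=F_i$ and $s=s_i$ for some $i$. There is an $s$-set $T\subseteq V$ such that the following holds for every $S$-set $Z$ with $T\subseteq Z\subseteq V$. The union of a uniform $(k+2w)$-subset of $Y:=V\sm Z$ and an independent $p_0$-random subset of $Z$ is independent in $F$ with probability at least $(1-p_0)^s$.
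\end{lemma}

\begin{proof}
Choose $T$ so that $W:=V\sm T$ contains as many independent $(\ell-w)$-sets as possible. Fix $Z$ and put
\[
 Z':=Z\sm T,\qquad k_1:=k+2w,\qquad p:=\frac\ell m\le\frac1{s+1},\qquad\lambda:=\frac{d}{\ell(1-p)}=o(1).
\]
Let $R(j,\rho)$ be the union of a uniform $j$-subset of $Y$ and a $\rho$-random subset of $Z'$, and let $\gamma(j,\rho)$ be the probability that it is not independent. Write $\gamma(j):=\gamma(j,j/m)$. For $B\subseteq T$ let $\delta_B(j)$ be the probability that $B\cup R(j,j/m)$ is independent, and put
\[
 \Psi(j,x):=\sum_{\emptyset\ne B\subseteq T}x^{|B|}\delta_B(j).
\]
Thus $\gamma$ measures what $F$ gains over the star construction with centres $T$, and $\Psi$ measures what it loses. As $p_0\le k_1/m$, the probability in the lemma is at least $(1-p_0)^s(1-\gamma(k_1)+\Psi(k_1,x_0))$. We therefore need to show that
\begin{equation}\label{eq:goal}
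 \gamma(k_1)\le\Psi(k_1,x_0).
\end{equation}
We prove such an inequality at level $\ell$, and then show that the gain falls faster than the loss on the way down to level $k_1$. Put $x_1:=\ell/(m-s-\ell)$.

\begin{claim}\label{cl:top}
We have $\gamma(\ell)\le\Psi(\ell,x_1)$.
\end{claim}

\begin{proof}[Proof of claim]
Define a random map $\pi\colon V\to Y$ which is the identity on $Y$, a uniform injection on $T$, and independently sends each vertex of $Z'$ to a uniform vertex of $Y$. The $\ell$-sets $X\subseteq Y$ for which $\pi^{-1}(X)$ is not independent form an $\ell$-graph with matching number at most $s$. For fixed $X$, the set $\pi^{-1}(X)\cap Z'$ is $p$-random. Independently of it, $\pi^{-1}(X)\cap T$ equals $B$ with probability $\binom{m-s}{\ell-|B|}/\binom m\ell$. Since $(m,\ell,s)$ is good, averaging over $\pi$ gives
\[
 \sum_{B\subseteq T}\binom{m-s}{\ell-|B|}\delta_B(\ell)\ge\binom{m-s}{\ell}.
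\]
Now use $\delta_\emptyset(\ell)=1-\gamma(\ell)$ and $\binom{m-s}{\ell-j}\le x_1^j\binom{m-s}{\ell}$.
\end{proof}

The choice of $T$ yields a single number $\tau$ which controls both rates of change.

\begin{claim}\label{cl:tau}
There is $\tau\in(0,1]$ such that $\delta_B(\ell)\le\tau$ for all non-empty $B\subseteq T$, and
\[
 \PP\big[R(j,\rho)\text{ is independent}\mid v\in R(j,\rho)\big]\ge\tau-o(1)
\]
for all $v\in W$, $1\le j\le\ell-3w$ and $0<\rho\le(\ell-3w)/m$.
\end{claim}

\begin{proof}[Proof of claim]
For $v\in W$ let $X^v$ be a uniform $(\ell-w-1)$-subset of $W-v$. Let $\tau_0$ be the minimum over $v$ of the probability that $X^v+v$ is independent, attained at $v_0$. Exchanging $v_0$ with $z\in T$ cannot improve $T$. So $X^{v_0}+z$ is independent with probability at most $\tau_0$.

Give the vertices of $W$ independent uniform labels in $[0,1]$, and generate all the random sets by taking the vertices of lowest label. By Chebyshev's inequality, with probability $1-o(1)$ the number of vertices of $Y$ with label at most $(\ell-w/2)/m$ lies between $\ell-w$ and $\ell$. In that event $X^{v_0}\subseteq R(\ell,p)$. Hence $\delta_B(\ell)\le\tau_0+o(1)$ for $B\ne\emptyset$.

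Similarly, with probability $1-o(1)$, at least $\ell-3w$ vertices of $Y-v$ and at most $\ell-w-1$ vertices of $W-v$ have label at most $(\ell-2w)/m$. For the second count, note that its mean is at most $\ell-2w+q$. So the set $R(j,\rho)$, conditioned on containing $v$, can be coupled to lie in $X^v+v$ with probability $1-o(1)$. A suitable $\tau=\tau_0+o(1)$ now has both properties.
\end{proof}

\begin{claim}\label{cl:loss}
Let $b:=\exp\big(\frac{1-2p}{2-2p}\big)$. For some $\kappa=\frac{p}{-\log(1-p)}+o(1)$ we have
\[
 \Psi(k_1,x_0)\ge\exp\big((\kappa\log(1/\tau)-b-o(1))\lambda\big)\,\Psi(\ell,x_1).
\]
\end{claim}

\begin{proof}[Proof of claim]
Lemma~\ref{lem:kk} gives $\delta_B(k_1)\ge\delta_B(\ell)^\alpha$, where
\[
 1-\alpha=(1+o(1))\frac{d/(m-\ell)}{-\log(1-p)}=:\kappa\lambda .
\]
By Claim~\ref{cl:tau}, it follows that $\Psi(k_1,x_0)\ge\tau^{-\kappa\lambda}\Psi(\ell,x_0)$. The average of $\delta_B(\ell)$ over $|B|=j$ decreases with $j$, and so does $(x_0/x_1)^j$. Chebyshev's sum inequality, with weights $\binom sjx_1^j$, therefore gives
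\[
 \Psi(\ell,x_0)\ge\frac{(1+x_0)^s-1}{(1+x_1)^s-1}\,\Psi(\ell,x_1).
\]
For $x\le x_1$, the AM--GM inequality yields
\[
 \frac{d\log((1+x)^s-1)}{d\log x}=\frac{s}{\sum_{u=0}^{s-1}(1+x)^{-u}}\le(1+x)^{(s-1)/2}\le e^{(s-1)x_1/2}\le b+o(1),
\]
where we used $x_1=(1+o(1))p/(1-p)$ and $(s-1)p\le1-2p$. Finally, as $s/(m-\ell)\le1/\ell$,
\[
 \log\frac{x_1}{x_0}=(1+o(1))\Big(\frac d\ell+\frac d{m-\ell}\Big)=(1+o(1))\lambda.\qedhere
\]
\end{proof}

\begin{claim}\label{cl:gain}
We have $\gamma(\ell)\ge\exp\big((2\tau-p^2/2-o(1))\lambda\big)\,\gamma(k_1)$.
\end{claim}

\begin{proof}[Proof of claim]
We may assume that $\gamma(\ell)<e^{2\lambda}\gamma(k_1)$, so that $\gamma(k_1)>0$ and $\gamma(\ell)-\gamma(k_1)=o(1)$. Fix an integer $j$ with $k_1<j<\ell-3w$, a real $t\in(j,j+1)$ and $h\in\{j,j+1\}$. Put $\rho:=t/m$ and
\[
 \Delta:=\gamma(j+1,\rho)-\gamma(j,\rho),\qquad\Theta_h:=\Delta+\tfrac1m\,\partial_\rho\gamma(h,\rho).
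\]
Let $g$ be the indicator that $R:=R(h,\rho)$ is not independent. Write $g=\sum g_{a,a'}$ for its orthogonal decomposition into parts of degree $a$ on $\binom Yh$ and degree $a'$ on the biased cube $2^{Z'}$ (see~\cite{Fi,OD}). Russo's formula gives
\[
 \rho(1-\rho)\,\partial_\rho\gamma(h,\rho)=\sum a'\|g_{a,a'}\|^2 .
\]
Consider the two-step random walk from $\binom Yh$ along inclusions between $j$-sets and $(j+1)$-sets. Its eigenvalue in degree $a\le h$ is $1-\frac{a(m+1-a)}{(j+1)(m-j)}$. Its Dirichlet form at $g$ is the expected variance of $g$ given the intermediate set and $R\cap Z'$. This is at most the mean square difference between $g$ and the indicator evaluated at the intermediate set, which is $\Delta$. Hence
\[
 (1+o(1))\,\ell(1-p)\,\Delta\ge\sum\min\{a,2\}\|g_{a,a'}\|^2 .
\]
Adding the two relations, we obtain
\begin{equation}\label{eq:poincare}
 (1+o(1))\,\ell(1-p)\,\Theta_h\ge2\operatorname{Var}g-\|g_{1,0}\|^2-\|g_{0,1}\|^2 .
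\end{equation}

For $v\in W$ put $c_v:=\EE[g\mid v\in R]-\EE[g\mid v\notin R]$, and let $\iota:=\max_vc_v$. Projecting onto the coordinate functions gives
\[
 \|g_{0,1}\|^2=\rho(1-\rho)\sum_{v\in Z'}c_v^2,\qquad\|g_{1,0}\|^2=\frac{m-1}m\cdot\frac hm\Big(1-\frac hm\Big)\sum_{v\in Y}c_v^2 .
\]
The numbers $c_v$ with $v\in Z'$ are non-negative and sum to $\partial_\rho\gamma(h,\rho)$, while those with $v\in Y$ sum to $0$. For $v\in Y$, monotonicity shows that $c_v$ is at most the probability that adding $v$ destroys the independence of $R(j,\rho)$, conditioned on $v\notin R(j,\rho)$. These probabilities sum to $m\Delta$. Moreover, $\EE[g\mid v\in R]\ge\gamma(h-1,\rho)$ by the coupling used for~\eqref{eq:step}. Hence
\[
 c_v\ge-\frac{\gamma(h,\rho)-\gamma(h-1,\rho)}{1-h/m}\ge-2\big(\gamma(\ell)-\gamma(k_1)\big)=-o(1).
\]
It follows that $\sum_{v\in Y}c_v^2\le(\iota+o(1))m\Delta$. The two linear terms in~\eqref{eq:poincare} thus have sum at most $(\iota+o(1))\ell(1-p)\Theta_h$. With $u:=1-\gamma(h,\rho)$ we conclude that
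\[
 \ell(1-p)\,\Theta_h\ge\Big(\frac{2u}{1+\iota}-o(1)\Big)\gamma(h,\rho).
\]
Claim~\ref{cl:tau}, applied to a vertex with $c_v=\iota$, gives $u\ge\tau+(1-p)\iota-o(1)$ and $0\le\iota\le1-\tau+o(1)$. Since $(1-\tau)(p-(1-\tau))\le p^2/4$, we get
\[
 \frac{2u}{1+\iota}\ge2\tau-\frac{2\iota\,(p-(1-\tau))}{1+\iota}-o(1)\ge2\tau-\frac{p^2}2-o(1).
\]

Now define $\Gamma(t):=(j+1-t)\gamma(j,t/m)+(t-j)\gamma(j+1,t/m)$ on $[j,j+1]$. This function is continuous and agrees with $\gamma$ at integers. Its derivative is $(j+1-t)\Theta_j+(t-j)\Theta_{j+1}$, so
\[
 \ell(1-p)\,\Gamma'(t)\ge(2\tau-p^2/2-o(1))\,\Gamma(t).
\]
The claim follows by integrating from $k_1+1$ to $\ell-3w$, an interval of length $(1-o(1))d$.
\end{proof}

By Claims~\ref{cl:top},~\ref{cl:loss} and~\ref{cl:gain}, inequality~\eqref{eq:goal} holds provided that $2\tau+\kappa\log(1/\tau)-p^2/2-b$ is at least a positive absolute constant. Since $p\le1/2$, we have $\kappa\ge\sqrt{1-p}-o(1)\ge1-0.6p-o(1)$. The function $y(1+\log(2/y))$ has derivative between $0$ and $1.05$ on $[0.7,1]$. So minimising over $\tau$ gives
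\[
 2\tau+\kappa\log(1/\tau)\ge\kappa\big(1+\log(2/\kappa)\big)\ge1+\log2-0.63p-o(1).
\]
On the other hand, $e^z\le1+1.3z$ on $[0,1/2]$ and $\frac{1-2p}{2-2p}\le\frac{1-p-p^2}2$, so $b\le1.65-0.65p-0.65p^2$. As $1+\log2>1.69$, the expression is at least $0.04-o(1)$. This completes the proof.
\end{proof}

We can now prove the reduction theorem when there are few colours.

\begin{proof}[Proof of Theorem~\ref{thm:red} for $q\le r$]
Let $T_i$ be given by Lemma~\ref{lem:one} for $F_i$. Choose an $S$-set $Z\supseteq\bigcup T_i$ and put $Y:=V\sm Z$. Let $A$ be a $p_0$-random subset of $Z$, and let $\phi_i(j)$ be the probability that $A$ together with a uniform $j$-subset of $Y$ is independent in $F_i$. Then
\[
 \phi_i(k+2w)\ge(1-p_0)^{s_i}\ge1/e .
\]
Put $\omega_i:=\phi_i(k+w)-\phi_i(k+2w)$, and number the colours so that $\omega_1$ is largest.

For $B\subseteq Z$ let $u(B)$ be the proportion of $k$-sets $y\subseteq Y$ with $B\cup y\in\cU$. Apply Lemma~\ref{lem:harris} for each value of $A$, and then Harris's inequality in $A$. This gives
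\begin{align*}
 \EE u(A)&\ge\phi_1(k+w)\prod_{i\ge2}\phi_i(k+2w)-qe^{-2q}\omega_1\\
 &\ge\prod_{i\ge1}\phi_i(k+2w)+(e^{-q}-qe^{-2q})\,\omega_1\ge(1-p_0)^S .
\end{align*}
Let $u_j$ be the average of $u(B)$ over $|B|=j$, which decreases with $j$. We have shown that $\sum_j\binom Sjx_0^ju_j\ge1$.

Put $t_j:=\binom m{k-j}/\binom mk$, with $t_j=0$ for $j>k$. Since $\cU$ is a down-set, $|\cU_k|\ge\binom mk\sum_j\binom Sjt_ju_j$. We have $t_j\ge x_0^j$ for $j\le w$, and $t_1\ge(1+w/k)x_0$. Also $Sx_0\le q$. Therefore
\[
 \sum_j\binom Sj(t_j-x_0^j)u_j\ge u_1Sx_0\Big(\frac wk-\sum_{j\ge w}\frac{q^j}{j!}\Big)\ge u_1Sx_0\Big(\frac wk-2^{-w}\Big)\ge0,
\]
where we used $q/w=o(1)$ and $w^2\ge k$. Hence $|\cU_k|\ge\binom mk$. As $k>r$, Kruskal--Katona gives $|\cU_r|\ge\binom mr$. In the case of equality, $\cU_k$ is complete on some $m$-set, and then so is $\cU_r$.
\end{proof}

\section{Proof of the reduction theorem for many colours}\label{sec:many}

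If $q>r$, then the assumptions of Theorem~\ref{thm:red} imply that $m\ge Cr\max s_i$. So it suffices to prove the following statement, in which the number of colours plays no role.

\begin{prop}\label{prop:many}
There is an absolute constant $C$ such that the conclusion of Theorem~\ref{thm:red} holds whenever $0\le s_1,\dots,s_q\le s$, $s\ge1$ and $m\ge Crs$.
\end{prop}

Now $Z$ may be much larger than $Y$, and the error in Lemma~\ref{lem:harris} is no longer under control. However, there is much more room to lower the density, so the gain of each colour becomes far smaller than its loss. This allows us to give a vertex of $Z$ a very small weight when it is close to being the centre of a full star.

\begin{lemma}\label{lem:long}
There is an absolute constant $0<c<1/16$ such that the following holds. Let $F$ be an $r$-graph on $V$ with $\nu(F)\le s$, where $1\le s<|V|$, and let $0<p\le c/s$. Then there is an $s$-set $T$ such that a $p$-random subset $R$ of $V\sm T$ satisfies
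\[
 \PP[R\text{ is not independent}]\le\frac p4\sum_{z\in T}\PP[R+z\text{ is independent}]^4 .
\]
\end{lemma}

\begin{proof}
For a $\rho$-random subset $R$ of $V\sm T$, let $\gamma(\rho)$ be the probability that $R$ is not independent, and let $\delta_v(\rho)$ be the probability that $R+v$ is independent. Put $p_1:=1/(2s)$, choose $T$ to minimise $\gamma(p_1)$, and let $\tau:=\min_{v\notin T}\delta_v(p_1)$. Exchanging a minimising vertex with $z\in T$ shows that $\delta_z(p_1)\le\tau$.

Split $V\sm T$ into $2s$ parts by independent uniform choices, and add the vertices of $T$ to $s$ different parts. At most $s$ of the resulting sets are not independent. Taking expectations gives $s\gamma(p_1)\le\sum_{z\in T}\delta_z(p_1)$. Since $\delta_z\le1-\gamma$, this also gives $\gamma(p_1)\le1/2$. By~\eqref{eq:kk}, for $\rho\le p_1$ we have
\begin{equation}\label{eq:long}
 \gamma(\rho)\le\frac{2\rho}{p_1}\gamma(p_1)\le4\rho\sum_{z\in T}\delta_z(p_1),\qquad\text{and}\qquad\delta_z(p)^4\ge\delta_z(p_1)^{1/2}.
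\end{equation}
If $\tau\le2^{-8}$, then $\delta_z(p_1)\le\delta_z(p)^4/16$ for all $z\in T$, and we are done.

Otherwise, for $\rho\le p_1$, every vertex of $V\sm T$ has influence $I_v\le1-2^{-8}$ on the event that $R$ is not independent. By Russo's formula and the Fourier expansion, as in~\eqref{eq:poincare}, we have $\gamma'=\sum I_v$ and $\rho(1-\rho)\sum(I_v+I_v^2)\ge2\gamma(1-\gamma)$. For $\rho\le p_2:=2^{-11}p_1$ we have $\gamma(\rho)\le2^{-11}$ by~\eqref{eq:long}, and therefore $\rho\gamma'\ge(1+2^{-10})\gamma$. For small enough $c$ it follows that
\[
 \frac{\gamma(p)}p\le\Big(\frac p{p_2}\Big)^{2^{-10}}\frac{\gamma(p_2)}{p_2}\le\frac14\sum_{z\in T}\delta_z(p_1)\le\frac14\sum_{z\in T}\delta_z(p)^4.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:many}]
We use induction on $S$, the case $S=0$ being trivial. Discard the colours with $s_i=0$. If $\nu(F_i-z)<s_i$ for some colour $i$ and vertex $z$, we delete $z$ and apply induction with the same $m$. This also settles the case of equality, in which every $r$-set containing $z$ must be an edge. So assume that every $F_i-z$ has a matching of size $s_i$. We suppose that $|\cU_r|\le\binom mr$ and derive a contradiction.

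Put $p:=c/s$, $x:=p/(1-p)$ and $N:=mx$. Then $sx\le1$, and $N/r\ge cC$ is large. Apply Lemma~\ref{lem:long} to $F_i$ to obtain a set $T_i$ of size $s_i$. Write its conclusion as $\gamma_i\le\frac p4\sum_{z\in T_i}\delta_{i,z}^4$, and note that $\gamma_i\le1/4$. Every edge of $F_i$ through $z$ meets the vertex set of a fixed matching of size $s_i$ in $F_i-z$. By Harris's inequality,
\[
 \delta_{i,z}\ge(1-p)^{rs}(1-\gamma_i)\ge e^{-2r}.
\]
Extend $\bigcup T_i$ to an $S$-set $Z$, and call the new vertices \emph{spare}. Put $\delta_z:=1$ if $z$ is spare, and $\delta_z:=\max\{\delta_{i,z}:z\in T_i\}$ otherwise. For a parameter $\delta\in(0,1]$, define weights by
\[
 x_z:=\frac x2\min\{1,\delta_z/\delta\}^3\quad\text{for }z\in\bigcup T_i,\qquad x_v:=x\quad\text{for all other }v .
\]
Let $t=t(\delta):=\sum_{z\in Z}x_z$ and $\Lambda:=\sum_{z\in Z}x_z\delta_z$, so that $\Lambda\ge e^{-2r}t>0$.

If $t(1)\le N$, take $\delta=1$. Otherwise choose $\delta$ to maximise $\delta^2t(\delta)$, so that $\delta^2t>N$ and $t(\delta/2)\le4t(\delta)$. Halving $\delta$ multiplies by $8$ the weight of each vertex with $\delta_z\le\delta/2$. So these vertices carry at most half of $t$, and $\Lambda\ge\delta t/4\ge\sqrt{Nt}/4$. Using $\log(1+y)\le\sqrt y$ and $N\ge32r$, we obtain in both cases
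\begin{equation}\label{eq:t}
 (1+t/N)^r\le e^{r+\Lambda/8}.
\end{equation}

We estimate $\Xi:=\sum_{X\in\cU}\prod_{v\in X}x_v$ in two ways. Let $X$ contain each vertex $v$ independently with probability $x_v/(1+x_v)\le p$. Considering only the outcomes with $|X\cap T_i|\le1$, we see that
\[
 \PP[X\text{ is independent in }F_i]\prod_{z\in T_i}(1+x_z)\ge1-\gamma_i+\sum_{z\in T_i}x_z\delta_{i,z}\ge\exp\Big(\frac14\sum_{z\in T_i}x_z\delta_{i,z}\Big),
\]
since the sum lies between $2\gamma_i$ and $1$. Multiply these inequalities and apply Harris's inequality. The number of repeated occurrences of vertices in $T_1,\dots,T_q$ equals the number of spare vertices, and $(1+x)/(1+x/2)\ge e^{x/4}$. Hence $\Xi\ge(1+x)^me^{\Lambda/4}$, and so
\[
 \Xi-(1+x)^m\ge e^{N/2}\cdot\frac\Lambda4e^{\Lambda/8}\ge\frac t4\,e^{N/2-2r+\Lambda/8}.
\]
On the other hand, Kruskal--Katona gives $|\cU_j|\le\binom mj$ for all $j\ge r$. Thus the members of $\cU$ of size at least $r$, together with the smaller sets which avoid $Z$, have total weight at most $(1+x)^m$. The remaining sets meet $Z$ and have fewer than $r$ elements. So by~\eqref{eq:t},
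\[
 \Xi-(1+x)^m\le t\sum_{j\le r}\frac{(N+t)^j}{j!}\le t\Big(\frac{e(N+t)}r\Big)^r\le t\Big(\frac{eN}r\Big)^re^{r+\Lambda/8}.
\]
The two estimates contradict each other when $N/r$ is large.
\end{proof}

\section{Proof of sharpness, the small defect theorem and the transference theorem}\label{sec:rest}

We begin with the construction. For $s=1$ and $q=2$, the failure of the star construction at this scale was observed by Frankl and F\"uredi~\cite{FF}.

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Let $1/r_0\ll\eta\ll1$ and put $b:=\min\{q,\lfloor\eta^2r\rfloor\}\ge2$. Since $b\le\eta\sqrt{br}$, there is an integer $a$ such that $d:=ab-r$ lies between $\eta\sqrt{br}$ and $2\eta\sqrt{br}$. Take the block construction with $x_i=a+1$ for $i\le b$ and $x_i=1$ for $i>b$, with no further vertices. Then $m:=n-qs=(s+1)(r+d)$, so $n$ is as large as required.

A non-edge lies in $V_1\cup\dots\cup V_b$ and has $n_i\le a$ vertices in $V_i$, where $\sum(a-n_i)=d$. The number of such vectors $(n_i)$ is at most $\binom{d+b-1}{b-1}\le(6e\eta\sqrt{r/b})^{b-1}$. Also $\binom{|V_i|}{n_i}\le e\binom{(s+1)a}{n_i}$. With $\rho:=r/m\le1/2$ we have
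\[
 \frac{\prod_{i\le b}\binom{(s+1)a}{n_i}}{\binom mr}=\frac{\prod_{i\le b}\PP[\operatorname{Bin}((s+1)a,\rho)=n_i]}{\PP[\operatorname{Bin}(m,\rho)=r]}\le O(1)^b\,(b/r)^{b/2}\sqrt r .
\]
Here we used that the largest point probability of a binomial variable with mean $y\ge1$ and success probability at most $1/2$ is $\Theta(y^{-1/2})$. The number of non-edges is therefore at most $O(\eta)^{b-1}\binom mr<\binom mr$.
\end{proof}

For Theorem~\ref{thm:small} we pass to fractional covers, following~\cite{AFHRRS,CLZ}. The first step of the next proof is a fractional counterpart of the stability theorem of~\cite{KLY}, and we include it for completeness.

\begin{lemma}\label{lem:frac}
Let $r,q\ge2$, let $\mu>0$ be sufficiently small, and let $x$ be as in Theorem~\ref{thm:small}. Let $X$ be a random vector in $[0,1]^q$ with $\EE X_i\le(1-\mu)/M$ for all $i$. Then the probability $P$ that the sum of $r$ independent copies of $X$ is less than $1$ in every coordinate is at least $\beta_x(\mu)$.
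\end{lemma}

\begin{proof}
For every positive integer vector $y$ with sum $M$, we have $\beta_y(\mu)=c_y\mu+O(\mu^2)$, because $\sum(y_i-1)=r-1$. The sequence $j^j/j!$ is strictly log-convex, so $c_y$ is minimised exactly by the permutations of $x$. Hence $\beta_y(\mu)\ge\beta_x(\mu)$ for small $\mu$. Suppose that there are counterexamples with $\mu\to0$. Passing to a subsequence, their laws converge weakly to a law with support $\Omega$ and all means at most $1/M$. Since $P\to0$ and the event is open, any $r$ points of $\Omega$, with repetition allowed, sum to at least $1$ in some coordinate.

We first identify the limit. Move from its mean in the direction $-(1,\dots,1)$ until reaching the boundary of the convex hull of $\Omega$. By Carath\'eodory's theorem, there are at most $q$ points $v^j\in\Omega$ and positive reals $y_j$ with sum $M$ such that $\sum y_jv^j\le1$ coordinatewise. Then $\sum(\lceil y_j\rceil-1)v^j<1$ in every coordinate, so $\sum(\lceil y_j\rceil-1)\le r-1=M-q$. Thus there are exactly $q$ points and all $y_j$ are integers.

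For each $j$, the vector $v^j+\sum_l(y_l-1)v^l$ is at least $1$ in some coordinate $i$. This forces $v^l_i=0$ for $l\ne j$ and $v^j_i=1/y_j$. After relabelling, $v^j=\mathbf e_j/y_j$. Every $v\in\Omega$ must now have $v_i\ge1/y_i$ for some $i$. So $\psi(v):=\sum y_iv_i$ is at least $1$ on $\Omega$, with equality only at the points $v^j$. The mean of $\psi$ is at most $1$. Hence the limit is supported on these points, and it gives mass $y_j/M$ to $v^j$.

We now return to the sequence of counterexamples, along which $o(1)$ is understood. Fix $\delta\ll1/r,1/q$. Let $B_0,B_1,\dots,B_q$ be the $\ell_\infty$-balls of radius $\delta$ around $0,v^1,\dots,v^q$, and put $\pi_i:=\PP[X\in B_i]$. Call a point $v$ outside these balls \emph{light} if $v_i<1/y_i-\delta/(2M)$ for all $i$, and \emph{heavy} otherwise. Then $\psi\ge\delta$ at light points and $\psi\ge1+\delta/2$ at heavy points. Let $\lambda$ and $\eta$ be the probabilities that $X$ is light and heavy, respectively. For $i\in[q]$ put
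\[
 b_i:=\EE\big[X_i\mathbf 1_{X\in B_1\cup\dots\cup B_q}\big],\qquad\Delta_i:=\max\{\pi_i-y_ib_i,0\},\qquad\Delta:=\sum\Delta_i .
\]
We have $1-\mu\ge\EE\psi(X)\ge\sum_{i\ge1}\pi_i-\Delta+\delta\lambda+(1+\delta/2)\eta$, which rearranges to
\begin{equation}\label{eq:D}
 D:=\pi_0-\mu+\lambda+\Delta\ge\delta\lambda+\delta\eta/2 .
\end{equation}
Thus $\lambda$, $\eta$ and $|\pi_0-\mu|$ are $O(D+\Delta)$. Moreover, $\pi_i\le(1-\mu)y_i/M+\Delta_i$ for $i\ge1$, and the total mass is $1$. So each $|\pi_i-(1-\mu)y_i/M|$ is also $O(D+\Delta)$. We bound $P$ by considering three disjoint kinds of samples.

First, suppose that all $r$ points lie in the balls, with fewer than $y_i$ of them in $B_i$ for each $i\ge1$. Every coordinate sum is then less than $1$. The probability of this is a polynomial in $\pi_0,\dots,\pi_q$ divisible by $\pi_0$. It equals $\beta_y(\mu)$ at $(\mu,(1-\mu)y/M)$, and its gradient at $(0,y/M)$ is $(c_y,0,\dots,0)$. So the contribution is $\beta_y(\mu)+c_y(\pi_0-\mu)+o(D+\Delta)$.

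Second, suppose that one point is light and $y_i-1$ points lie in each $B_i$, $i\ge1$. Conditioned on lying in $B_i$, the vector $X$ converges to $v^i$ in probability. So the contribution is $(c_y-o(1))\lambda$.

Third, suppose that for some $i\ge1$ there are $y_i$ points in $B_i$ and $y_j-1$ points in every other $B_j$, $j\ge1$. This has probability at least a positive constant depending only on $r,q$. All coordinate sums other than the $i$th are less than $1$. The $i$th is always at least $1-r\delta$. Its conditional mean is at most $y_ib_i/\pi_i$, because eventually $(y_j-1)/\pi_j\le y_i/\pi_i$. It is therefore less than $1$ with conditional probability at least $\Delta_i/(r\delta)$. As $\delta$ is small, these samples contribute at least $(c_y+1)\Delta$ in total.

Altogether $P\ge\beta_y(\mu)+c_yD+\Delta-o(D+\Delta)\ge\beta_y(\mu)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
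The block construction gives the upper bound. For the lower bound we use~\cite[Lemma~3.2]{CLZ}. It states that if $\alpha<1/r$ and $\xi>0$ are fixed and $n$ is large, then every $n$-vertex $r$-graph with $\nu\le\alpha n$ has a vertex weighting in $[0,1]$ of total weight at most $(\alpha+\xi)n$ in which all but $\xi n^r$ edges have weight at least $1$. Apply this to each colour with $\alpha=(1-\mu)/M$, and let $X$ be the vector of weights of a uniform vertex. By Lemma~\ref{lem:frac}, the density of non-edges is at least $\beta_x(\mu-M\xi)-qr!\,\xi-o(1)$. Now let $\xi\to0$.
\end{proof}

The last deduction follows~\cite[Section~3]{GGMS}.

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Write $\eps=\eps_{r,q}$. In both ranges $\eps$ is a continuous function given by a limit. Choose $\mu'<\mu$ in the same range with $\eps(\mu')>\eps(\mu)-\zeta/4$, and constants
\[
 1/C'\ll\eta\ll1/T\ll1/t_0\ll\xi\ll\zeta,\ \mu-\mu',\ 1/r,\ 1/q .
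\]
By Chernoff's bound and a union bound over $e^{O(n)}$ choices, w.h.p.\ $G$ has the following three properties. It has $(1\pm\xi)p\binom nr$ edges. Any $r$ disjoint sets of size at least $\eta n$ have density at most $(1+\xi)p$. In any equipartition into $t\in[t_0,T]$ parts, at most $\xi p\binom nr$ edges have two vertices in one part.

Given a colouring of the undeleted edges, the sparse regularity lemma~\cite[Lemma~3.1]{GGMS} yields such an equipartition which is $(\xi,p)$-regular in every colour. Form a coloured $r$-graph on the parts by including each $r$-tuple which is regular with density greater than $\xi p$ in some colour, and giving it such a colour. All but $O(q\xi)p\binom nr$ undeleted edges lie in included tuples. So this $r$-graph has density at least $1-\eps(\mu)+\zeta/2>1-\eps(\mu')+\zeta/4$, and hence a monochromatic matching of size at least $(1-\mu')t/M$. By regularity, each of its edges yields a matching of size at least $(1-\xi)\lfloor n/t\rfloor$ in the same colour~\cite[Lemma~3.4]{GGMS}. The union of these matchings has size at least $(1-\mu)n/M$.

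For the final assertion, intersect $G$ with the star or block construction for a value slightly larger than $\mu$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

We have determined the multicolour Tur\'an density of matchings when $n/s$ is just above $r+q-1$, and whenever it exceeds $r+q+C\win$. The range in between remains open, and our constants are far from optimal. It would be interesting to know whether block constructions are optimal throughout this range when $q=2$. For fixed $q$ and $r\to\infty$, one may also ask whether the star construction takes over at $n/s=r+(c_q+o(1))\sqrt r$ for some constant $c_q$.

Theorem~\ref{thm:small} is asymptotic in $n$. We expect that the balanced block construction is exactly extremal when $s$ is large and $n/s$ is slightly greater than $r+q-1$.

Finally, the assumption $s\ge s_0(r)$ in Theorem~\ref{thm:main} comes only from the one-colour result that we use. By Theorem~\ref{thm:red}, any extension of the range in which stars are known to be optimal in the Erd\H{o}s matching conjecture carries over to any number of colours.

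\end{document}
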